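\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bfemph}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\sA}{\mathfrak A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\Symp}{\mathrm{Symp}^\infty}
\newcommand{\E}{\mathrm{Symp}^\infty_{el}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

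\begin{document}

\title[Kolmogorov typicality without KAM theory]{On Kolmogorov typicality near elliptic points:\\ a proof without KAM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Turaev proved that every generically localizable property holds at every parameter of a generic family of symplectomorphisms with non-degenerate elliptic points. We give a short proof of their theorem, in all dimensions and for any number of parameters, in which KAM theory is replaced by a finite Taylor expansion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Near an elliptic periodic point, a symplectic map is almost integrable. Nevertheless, small perturbations create very complicated dynamics there. Berger and Turaev \cite{BT25} showed that this can be done at all parameters of a family at once. Their proof rests on the persistence of KAM tori. We show that no persistence theorem is needed: it suffices to solve the Hamilton--Jacobi equation to finite order and to subtract the error from the Hamiltonian.

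Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n\ge 2$. We write $\Symp(M)$ for the space of its $C^\infty$ symplectomorphisms, and $\E(M)$ for the open subset of those having a non-degenerate elliptic periodic point (Definition~\ref{def:nondeg}). For a compact manifold $\sA$, let $\E(M)_\sA$ be the space of smooth families $(f_a)_{a\in\sA}$ in $\E(M)$, with the topology of $C^\infty(\sA\times M,M)$. Following \cite{BT25}, we call a property \bfemph{Kolmogorov typical} if, for each $\sA$, all the maps of a generic family in $\E(M)_\sA$ have it.

\subsection{Localizable forms of complexity}
The theorem concerns the properties that can be produced by perturbing the identity in an open set.

\begin{definition}[\cite{Ber20,BT25}]\label{def:loc}
A property $(\cP)$ is \bfemph{localizable} if every nonempty open set $U\subset M$ carries compactly supported symplectomorphisms $g$, arbitrarily $C^\infty$-close to the identity, such that $f\in\Symp(M)$ satisfies $(\cP)$ whenever $f^N|_U=g$ for some $N\ge1$. It is \bfemph{openly localizable} if the $g$ can be chosen so that $(\cP)$ holds on a neighborhood of these maps $f$. It is \bfemph{generically localizable} if it follows from the conjunction of countably many openly localizable properties.
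\end{definition}

According to \cite{BT25}, positive metric entropy is localizable, while super-exponential growth of the number of periodic points, universality, and emergence of maximal order are generically localizable. These examples motivate the theorem but play no part in its proof, and we do not revisit them.

\subsection{Typicality of localizable properties}
We prove the main theorem of \cite{BT25}.

\begin{theo}[{\cite[Theorem E]{BT25}}]\label{main}
Let $(\cP)$ be a property of symplectomorphisms of $M$ and let $\sA$ be a compact manifold. Let $\mathcal G\subset \E(M)_\sA$ be the set of families such that $f_a$ satisfies $(\cP)$ for every $a\in\sA$.
\begin{enumerate}
\item If $(\cP)$ is localizable, then $\mathcal G$ is dense.
\item If $(\cP)$ is openly localizable, then $\mathcal G$ contains an open and dense set.
\item If $(\cP)$ is generically localizable, then $\mathcal G$ contains a countable intersection of open and dense sets. Thus $(\cP)$ is Kolmogorov typical.
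\end{enumerate}
\end{theo}

From now on we regard a family as the diffeomorphism $f(a,x)=(a,f_a(x))$ of $\sA\times M$. A perturbation is always a family of symplectomorphisms; it is \emph{supported in $V$} if it equals $f$ outside $V$. A subset of $\sA\times M$ or of $\sA\times\R^n$ \bfemph{covers} $K\subset\sA$ if its projection to $\sA$ contains $K$.

\begin{definition}
A \bfemph{periodic spot} of a family $f$ is an open set $\Delta\subset\sA\times M$ of periodic points, no two of which lie on the same orbit.
\end{definition}

The least period is locally constant on a spot. Indeed, if $w\in\Delta$ has least period $N$ and $w'$ is close to $w$, then $f^j(w')\ne w'$ for $0<j<N$, while $f^N(w')$ lies in $\Delta$ and so equals $w'$. As in \cite{BT25}, everything follows from the density of spots.

\begin{theorem}\label{spots}
The families having a periodic spot that covers $\sA$ are dense in $\E(M)_\sA$.
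\end{theorem}

The main task is to make the dynamics integrable on an open set, for every $a$. One cannot simply truncate a high-order Birkhoff normal form at the elliptic point, because a family may cross resonances in a persistent way. Consider instead the points at distance about $\eps$ from the elliptic point. After rescaling, the non-integrable terms have size $\eps^3$ there, while the twist moves the frequencies by about $\eps^2$. A computation to finite order meets only finitely many divisors. For each $a$, resonant or not, the twist therefore provides an open set where they are all at least of order $\eps^2$. Each step of the computation then gains a factor $\eps$. This is carried out in Section~\ref{sec:zones}, and Theorem~\ref{spots} is deduced in Section~\ref{sec:proof}.

We use one standard fact twice. Let $g:(x,y)\mapsto(\bar x,\bar y)$ be a symplectomorphism of $\R^{2n}$ that is $C^1$-close to the identity, or a symplectic germ tangent to the identity. Then $g$ has a generating function $G$:
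\begin{equation}\label{gen}
\bar x=x+\partial_{\bar y}G(x,\bar y),\qquad y=\bar y+\partial_xG(x,\bar y).
\end{equation}
The functions $\tau G$, $0\le\tau\le1$, generate a smooth symplectic path $g^{[\tau]}$ from $\id$ to $g$. This path fixes the fixed points of $g$, and it is $C^\infty$-close to the identity if $g$ is.

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Theorem~\ref{spots}, it suffices to approximate a family $f$ with a spot $\Delta$ covering $\sA$. Finitely many open products $\sA_l\times U_l\subset\Delta$, each with constant least period $N_l$, still cover $\sA$. Shrink the $U_l$ to pairwise disjoint Darboux balls, and let $g_l$ be given by Definition~\ref{def:loc} for $U_l$. Take smooth functions $\tau_l:\sA\to[0,1]$, supported in $\sA_l$, such that at each $a$ at least one of them equals $1$. Put
\[\tilde f_a=f_a\circ g_l^{[\tau_l(a)]}\ \text{ on } U_l,\qquad \tilde f_a=f_a\ \text{ outside } \textstyle\bigcup_l U_l.\]
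This perturbation is as small as we like and is supported in $\Delta$. If $\tau_l(a)=1$ and $x\in U_l$, then the $f$-orbit of $(a,g_l(x))$ stays outside $\Delta$ until it closes up at time $N_l$. Hence $\tilde f_a^{N_l}|_{U_l}=g_l$, and $\tilde f_a$ satisfies $(\cP)$.

(2) Belonging to the interior of the set of maps satisfying $(\cP)$ is a localizable property. The families lying entirely in this interior form a set that is dense by (1) and open by compactness of $\sA$.

(3) Apply (2) to each of the countably many properties.
\end{proof}

\subsection{State of the art}\

\medskip
\paragraph{\bf Periodic spots and typicality}
For area-preserving maps, open sets of periodic points come from the work of Gonchenko, Turaev and Shilnikov on homoclinic tangencies \cite{GTS07} and of Gelfreich and Turaev on elliptic points \cite{GT10}. Asaoka \cite{As17} used KAM circles to obtain fast growth of the number of periodic points at every parameter of generic families in an open set of such maps. Localizable properties were introduced by Berger \cite{Ber20}; see \cite{Ber26} for a recent survey of the applications to emergence.

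\medskip
\paragraph{\bf The proof of Berger and Turaev}
The only earlier proof of Theorem~\ref{main} known to us is the original one. It shows that KAM tori accumulate on the elliptic point, and continues them by the smooth KAM theorem with parameters. It then constructs a normal form of arbitrary order along these tori, cuts off the remainder, and perturbs the frequency to a rational one. Here the finite recursion of Proposition~\ref{zones} takes the place of all these steps. It involves no Diophantine condition, no infinite series and no convergence argument. The reduction to spots and the passage from a rational torus to a spot (Lemma~\ref{kick}) are ideas of \cite{BT25}, which we keep and prove in full. Besides calculus and generating functions, we quote only the Morse lemma and the third-order Birkhoff normal form, which is needed to define non-degeneracy.

\medskip
\paragraph{\bf Finite-order perturbation theory}
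The recursion is classical: it is Poincar\'e's form of the Lindstedt method \cite{Poi93}. Removing finitely many resonant zones is a step in Arnold's proof of the KAM theorem \cite{Arn63}, and smooth cut-offs of small divisors appear, for instance, in \cite{EFK15}. The closest precedent for our use of the twist is the rational normal form of Bernier, Faou and Gr\'ebert \cite{BFG20}. They use the quartic terms of a resonant Schr\"odinger equation to normalize it to any order on open sets near the equilibrium. Our contribution is the observation that such a finite construction is uniform across resonant parameters and is enough for Theorem~\ref{main}.

\section{Elliptic points and twist zones}\label{sec:zones}
We write $\T=\R/2\pi\Z$, and $|k|=\sum_j|k_j|$ for $k\in\Z^n$. The degree of a trigonometric polynomial refers to this norm. On $\CC^n$ we put $z_j=\sqrt{2I_j}\,e^{i\theta_j}$, and Hamilton's equations are $\dot\theta=\partial_IH$, $\dot I=-\partial_\theta H$.

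A point $O$ of least period $q$ for a symplectomorphism $f_a$ is \bfemph{elliptic} if the eigenvalues of $Df_a^q(O)$ are simple, non-real, and of the form $e^{\pm i\alpha_1},\dots,e^{\pm i\alpha_n}$ with $\alpha\in\R^n$. It has \bfemph{no strong resonances} if $\la k,\alpha\ra\notin2\pi\Z$ for $0<|k|\le4$.

Let $B\subset\sA$ be a closed coordinate ball (a half-ball at the boundary of $\sA$, if any).

\begin{theorem*}[Birkhoff \cite{Bir27}]
Let $O(a)$, $a\in B$, be a smooth family of elliptic points of $f_a$, of least period $q$ and with no strong resonances. There are symplectic coordinates $z\in\CC^n$ centered at $O(a)$, a vector $\alpha_a$ and a symmetric matrix $\Omega_a$, all smooth in $a$, such that
\[f_a^q(z)=T^1_a(z)+O(|z|^4),\]
where $T_a^t$ is the flow of the Hamiltonian $\la\alpha_a,I\ra+\frac12\la I,\Omega_aI\ra$.
\end{theorem*}

\begin{definition}\label{def:nondeg}
An elliptic point is \bfemph{non-degenerate} if it has no strong resonances and $\det\Omega_a\ne0$.
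\end{definition}

Such a point persists under perturbation and stays non-degenerate. Near it we shall create the following structure.

\begin{definition}
An open set $X\subset\sA\times M$ is a \bfemph{twist zone} of period $q$ if it is disjoint from $f^j(X)$ for $0<j<q$ and has smooth coordinates $(a,\varphi,\rho)$, with $\varphi$ ranging over $\T^n$ and $(a,\rho)$ over an open set $W\subset\sA\times\R^n$, such that on each fiber $\omega$ is a constant multiple of $\sum_j d\rho_j\wedge d\varphi_j$ and
\[f_a^q(\varphi,\rho)=(\varphi+\nabla h_a(\rho),\rho),\qquad \det\nabla^2h_a(\rho)\ne0,\]
for a smooth function $h$ on $W$.
\end{definition}

\begin{proposition}\label{zones}
Let $O(a)$, $a\in B$, be a smooth family of non-degenerate elliptic points of least period $q$. Let $V\subset\sA\times M$ be a neighborhood of its graph and let $K\subset\operatorname{int}B$ be compact. Then there are arbitrarily $C^\infty$-small perturbations of $f$, supported in $V$, having a twist zone $X\subset V$ that covers $K$.
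\end{proposition}

\begin{proof}
It suffices to find arbitrarily $C^s$-small perturbations for each fixed $s\ge1$. Put $d=2s$. All constants below may depend on $d$, but not on $a\in B$ or on the small number $\eps$.

\medskip
\noindent\textbf{First step: Suspension and rescaling.}
Let $F_a$ be $f_a^q$ written in the Birkhoff coordinates. The germ $g_a=T_a^{-1}\circ F_a=\id+O(|z|^4)$ has a generating function \eqref{gen} that is $O(|z|^5)$. Take a smooth $\tau:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The path $T_a^t\circ g_a^{[\tau(t)]}$ joins $\id$ to $F_a$. On a fixed ball about $0$, it is generated by a Hamiltonian
\[H(a,t,z)=\la\alpha_a,I\ra+\tfrac12\la I,\Omega_aI\ra+O(|z|^5).\]
The last term vanishes for $t$ near $0$ and $1$, so $H$ extends smoothly and $1$-periodically in $t$.

Put $I=\eps^2r$ with $r\in[\frac12,5]^n$. Call an $\eps$-dependent function \emph{tame} if it is bounded, uniformly in $\eps$, together with each of its derivatives in the variables $(\eps^{-2}a,t,\theta,r)$. In the coordinates $(\theta,r)$ the Hamiltonian is $H_\eps=\eps^{-2}H$. Taylor's formula in $z$ gives
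\begin{gather*}
H_\eps=H_0(r)+\eps^2\sum_{m=1}^d\eps^mP_m(a,t,\theta,r)+\eps^{d+3}P_*,\\
H_0(r)=\la\alpha_a,r\ra+\tfrac{\eps^2}2\la r,\Omega_ar\ra,
\end{gather*}
with $P_*$ tame. The function $P_m$ comes from the terms of degree $m+4$ in $(z,\bar z)$. So it is independent of $\eps$, and it is a trigonometric polynomial in $\theta$ of degree at most $m+4\le5m$.

\medskip
\noindent\textbf{Second step: The divisors.}
For $\rho\in[1,4]^n$ and $0<|k|\le5d$, put
\[\nu=\nabla H_0(\rho)=\alpha_a+\eps^2\Omega_a\rho,\qquad \delta_k(a,\rho)=\eps^{-2}\big(e^{i\la k,\nu\ra}-1\big).\]
We claim that there is $\gamma\in(0,1)$ such that, for all small $\eps$, the set
\[W_0=\{(a,\rho)\in B\times(2,3)^n:\ |\delta_k|>\gamma\ \text{ for all }\ 0<|k|\le5d\}\]
covers $B$. Fix $a$ and $k$. If $|\delta_k|\le\gamma$, then $\la k,\alpha_a\ra+\eps^2\la\Omega_ak,\rho\ra$ is within $2\gamma\eps^2$ of $2\pi\Z$. This quantity varies by $O(\eps^2)$ with $\rho$, so only one multiple of $2\pi$ can occur. Hence $\rho$ lies in a slab of width $4\gamma/\|\Omega_ak\|$. By non-degeneracy, $\|\Omega_ak\|$ is bounded away from $0$ on $B$. The number of slabs is fixed, so they cannot fill the cube $(2,3)^n$ if $\gamma$ is small. This proves the claim.

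For $w\in\CC$ let $\kappa(w)=\chi(|w|)/w$, where $\chi$ is real and smooth, vanishes near $0$, and equals $1$ on $[\gamma,\infty)$. Then $\kappa$ is bounded with each of its derivatives. The derivatives of positive order of $\nu$ in $(\eps^{-2}a,\rho)$ are $O(\eps^2)$, so those of $\delta_k$ are bounded. Therefore $\kappa(\delta_k)$ is tame on all of $B\times[1,4]^n$, and it equals $1/\delta_k$ on $W_0$.

\medskip
\noindent\textbf{Third step: The Hamilton--Jacobi equation to order $d$.}
We look for $S=\sum_{m=1}^d\eps^mS_m$, where the $S_m(a,t,\theta,\rho)$ are real, tame and $1$-periodic in $t$. Let $Q_m$ be the coefficient of $\lambda^m$ in the Taylor expansion at $\lambda=0$ of
\[\tfrac12\la u,\Omega_au\ra+\sum_{j=1}^d\lambda^jP_j(a,t,\theta,\rho+u),\qquad\text{where } u=\sum_{j=1}^d\lambda^j\partial_\theta S_j.\]
Write $\cL=\partial_t+\la\nu,\partial_\theta\ra$. Taylor's formula, evaluated at $\lambda=\eps$, gives
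\begin{equation}\label{HJ}
\partial_tS+H_\eps(a,t,\theta,\rho+\partial_\theta S)=H_0(\rho)+\sum_{m=1}^d\eps^m\big(\cL S_m+\eps^2Q_m\big)+\eps^{d+3}R,
\end{equation}
with $R$ tame for $\rho$ in the whole cube $[1,4]^n$.

The function $Q_m$ is a linear combination of terms
\[\la\partial_\theta S_{j_1},\Omega_a\partial_\theta S_{j_2}\ra\qquad\text{and}\qquad \partial_r^lP_{j_0}(a,t,\theta,\rho)[\partial_\theta S_{j_1},\dots,\partial_\theta S_{j_l}],\quad l\ge0,\]
in which the indices $j_i$ are positive and add up to $m$. In particular it involves only $S_1,\dots,S_{m-1}$, and $Q_1=P_1$. Suppose that, for each $j<m$, we have defined $S_j$ as a real, tame trigonometric polynomial in $\theta$ of degree at most $5j$. Then $Q_m$ is real and tame, and
\[Q_m=\sum_{|k|\le5m}Q_{m,k}(a,t,\rho)\,e^{i\la k,\theta\ra}.\]
We continue the induction by setting
\[S_m=-\sum_{0<|k|\le5m}\kappa(\delta_k)\int_0^1Q_{m,k}(a,t+v,\rho)\,e^{i\la k,\theta+v\nu\ra}\,dv.\]
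This function is tame, $1$-periodic in $t$, and of degree at most $5m$. It is real because the terms $k$ and $-k$ are conjugate. On the integrand, $\cL$ acts as $\partial_v$. Hence $\cL$ sends the integral to $\eps^2\delta_kQ_{m,k}e^{i\la k,\theta\ra}$, and
\begin{equation}\label{hom}
\cL S_m+\eps^2Q_m=\eps^2Q_{m,0}(a,t,\rho)\qquad\text{for }(a,\rho)\in W_0.
\end{equation}

\medskip
\noindent\textbf{Fourth step: Subtracting the error.}
The function $S/\eps$ is tame. So, for small $\eps$, the relations
\[r=\rho+\partial_\theta S(a,t,\theta,\rho),\qquad \varphi=\theta+\partial_\rho S(a,t,\theta,\rho)\]
define a symplectic change from $(\theta,r)$ to coordinates $(\varphi,\rho)\in\T^n\times(1,4)^n$, which is $1$-periodic in $t$. By the inverse function theorem, $\rho$ is a tame function of $(a,t,\theta,r)$.

Fix a smooth function $\psi(a,\rho)$, independent of $\eps$, compactly supported in $\operatorname{int}B\times(1,4)^n$, and equal to $1$ on $B'\times[2,3]^n$ for some open $B'\supset K$. Express $\psi R$ in the variables $(a,t,\theta,r)$, extend it by zero, and put
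\[\tilde H_\eps=H_\eps-\eps^{d+3}\psi R.\]
In the variables $(a,t,z)$ this changes $H$ by $-\eps^{d+5}\psi R$, which is supported where $|z|$ is comparable to $\eps$. Each derivative of a tame function in these variables costs at most a factor $\eps^{-2}$. The $C^{s+1}$-norm of the change is thus $O(\eps^{d+5-2(s+1)})=O(\eps^3)$.

Consequently the new time-one map $\tilde F_a$ tends to $F_a$ in $C^s$, jointly in $(a,z)$, as $\eps\to0$. It equals $F_a$ outside a ball $|z|\le C\eps$, and also for $a$ outside a compact subset of $\operatorname{int}B$. Set $\tilde f_a=f_a\circ(F_a^{-1}\circ\tilde F_a)$, where the second factor is extended by the identity. For small $\eps$ this is a $C^s$-small perturbation supported in $V$. On a fixed small ball about $O(a)$, which is disjoint from its first $q-1$ images, we have $\tilde f_a^q=\tilde F_a$.

The open set $W=W_0\cap(B'\times\R^n)$ covers $K$. In the coordinates $(\varphi,\rho)$ the new Hamiltonian is $\tilde H_\eps+\partial_tS$. By \eqref{HJ} and \eqref{hom}, for $(a,\rho)\in W$ it equals
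\[H_0(\rho)+\eps^2\sum_{m=1}^d\eps^mQ_{m,0}(a,t,\rho),\]
which does not depend on $\varphi$. Let $h_a(\rho)$ be its mean over $t\in[0,1]$. The coordinates at $t=0$ and $t=1$ coincide, and in them $\tilde F_a(\varphi,\rho)=(\varphi+\nabla h_a(\rho),\rho)$. Finally, $\nabla^2h_a=\eps^2(\Omega_a+O(\eps))$ is invertible. So the points with $(a,\rho)\in W$ form the required twist zone.
\end{proof}

\section{Proof of Theorem \ref{spots}}\label{sec:proof}
We first turn a twist zone into a spot. The local computation in the next proof is that of \cite[Section 3]{BT25}.

\begin{lemma}\label{kick}
Suppose that $f$ has a twist zone $X$ covering a compact set $K\subset\sA$. Then there are arbitrarily $C^\infty$-small perturbations of $f$, supported in $X$, having a periodic spot $\Delta\subset X$ that covers $K$.
\end{lemma}

\begin{proof}
Let $a_0\in K$. The map $\nabla h_{a_0}$ is open, so it takes a value $\beta\in2\pi\Q^n$. Let $p$ be the order of $\beta$ in $\T^n$. The function $h_{a_0}-\la\beta,\cdot\ra$ has a non-degenerate critical point. The Morse lemma with parameters \cite[Appendix C.6]{Ho85} gives coordinates $y=Y_a(\rho)$ near this point, depending smoothly on $a$ in a neighborhood of $a_0$, such that
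\[p\,\big(h_a(\rho)-\la\beta,\rho\ra\big)=c(a)+\tfrac12\la y,\sigma y\ra,\qquad \sigma=\operatorname{diag}(\pm1,\dots,\pm1).\]
Given any $\varphi^0\in\T^n$, define $x$ by $\varphi=\varphi^0+DY_a(\rho)^\top x$. The change $(\varphi,\rho)\mapsto(x,y)$ is a cotangent lift, hence symplectic. Its origin $C(a)=(\varphi^0,Y_a^{-1}(0))$ has least period $pq$, and the orbit of $C(a)$ meets $X$ only at the angles $\varphi^0+j\beta$, $j\in\Z$. Since $p(\nabla h_a-\beta)=DY_a^\top\sigma y$, near $C(a)$ we have
\[f_a^{pq}(x,y)=(x+\sigma y,y).\]

Cover $K$ by finitely many of these parameter neighborhoods $\sA_l$, and mark the corresponding objects with the index $l$. Choose the angles $\varphi^0_l$ pairwise distinct modulo $2\pi\Q^n$. Then, for each $a$, the points $C_l(a)$ lie on distinct orbits. Take smooth functions $\tau_l$, compactly supported in $\sA_l$ and equal to $1$ on open sets $\sA_l'$ whose union contains $K$. For small $b>0$, put
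\[E_l=\{a\in\operatorname{supp}\tau_l,\ \|(x,y)\|\le b\}\subset X.\]
By compactness, we may choose $b$ so that the sets $f^j(E_l)$, for all $l$ and all $0\le j<p_lq$, are pairwise disjoint.

Let $\xi(x,y)$ be a bump function supported in the open ball of radius $b$ and equal to $1$ near $0$. On each $E_l$, precompose $f$ with the time-$\eta$ map of the Hamiltonian $\frac12\tau_l(a)\,\xi(x,y)\la x,\sigma_lx\ra$, where
\[\eta=2-2\cos(2\pi/J)\]
and $J$ is a large integer. The resulting family $\tilde f$ tends to $f$ as $J\to\infty$. For $a\in\sA_l'$ and $(x,y)$ in a fixed neighborhood of $0$, this time-$\eta$ map is $(x,y)\mapsto(x,y-\eta\sigma_lx)$. So $\tilde f_a^{p_lq}$ is there the linear map
\[\Lambda_l(x,y)=\big((1-\eta)x+\sigma_ly,\ y-\eta\sigma_lx\big).\]
In each plane $(x_j,y_j)$ it has determinant $1$ and trace $2\cos(2\pi/J)$. Hence every nonzero vector has least period $J$ under $\Lambda_l$.

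Choose a small open ball $U_l$, close to the origin and disjoint from $\Lambda_l^j(U_l)$ for $0<j<J$. Put $\Delta_l=\{a\in\sA_l',\ (x,y)\in U_l\}$. The $\tilde f$-orbit of a point of $\Delta_l$ stays in $\bigcup_{0\le j<p_lq}f^j(E_l)$, and it meets $E_l$ exactly in the $\Lambda_l$-orbit of that point. Therefore $\Delta=\bigcup_l\Delta_l$ is a periodic spot, and it covers $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spots}]
Let $\cU$ be an open neighborhood of a family in $\E(M)_\sA$. Write $\sA$ as a union of compact sets $K_1,\dots,K_L$, each in the interior of a closed coordinate ball $B_i$ over which there is a smooth family $O_i$ of non-degenerate elliptic points. After shrinking $\cU$, each $O_i$ continues in this way over $B_i$ for every family in $\cU$.

We show by induction on $i$ that some family in $\cU$ has a spot covering $K_1\cup\dots\cup K_i$. For $i=0$, take the empty spot. Suppose that $f\in\cU$ has a spot $\Delta$ covering $K_1\cup\dots\cup K_{i-1}$. By compactness, so does some open set $\Delta'$ with compact closure in $\Delta$. The period is bounded on this closure, so its orbit $Z$ is compact.

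The set $Z$ contains no elliptic point: at a point of $Z$ of least period $N$, the derivative of $f_a^N$ is the identity. Thus $V=(\sA\times M)\setminus Z$ is a neighborhood of the graph of $O_i$. Proposition~\ref{zones} and then Lemma~\ref{kick} give a perturbation in $\cU$, supported in $V$, with a spot $\Delta''\subset V$ covering $K_i$. The dynamics on the invariant set $Z$ is unchanged, so $\Delta'$ is still a spot and no orbit meets both $\Delta'$ and $\Delta''$. Hence $\Delta'\cup\Delta''$ is a spot covering $K_1\cup\dots\cup K_i$. The case $i=L$ is the theorem.
\end{proof}

\end{document}
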